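\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\dO}{\delta_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\operatorname{p.\!v.}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A representation formula by translation]{A proof by translation of the
representation formula for derivatives of solutions of fractional Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

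\begin{abstract}
We give a short proof of the formula of Djitte and Sueur which expresses the
partial derivatives of a solution of the fractional Dirichlet problem in a
$C^{1,1}$ open set through the Green function and a boundary integral. We pair two
solutions after translating one of them, and we let the translate stick out of the
domain. The boundary integral and its constant $\Gamma^2(1+s)$ come from the part
that sticks out, and are computed by dominated convergence and two Beta integrals.
No Pohozaev-type identity is assumed, and no limit is taken in a cut-off.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $N\geq1$ and $s\in(0,1)$. We work with the operator of Fourier symbol
$|\xi|^{2s}$, namely
\[
\Ds u(z):=c_{N,s}\,\pv\int_{\R^N}\frac{u(z)-u(y)}{|z-y|^{N+2s}}\,dy,
\qquad
c_{N,s}:=\frac{s4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)} .
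\]
In the whole paper $\Omega\subset\R^N$ is a bounded open set of class $C^{1,1}$,
not necessarily connected. We write $\Omega^c:=\R^N\setminus\Omega$ and
$\dO:=\dist(\cdot,\partial\Omega)$, and $\nu$ is the outward unit normal. The
space $\mathcal H^s_0(\Omega)$ consists of the functions of $H^s(\R^N)$ which
vanish in $\Omega^c$. For $a\in\R$ we set $a_\pm:=\max(\pm a,0)$.

\subsection{Representation formulas for partial derivatives}

For $g\in L^\infty(\Omega)$, the problem
\begin{equation}\label{Dir}
\Ds u=g\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c
\end{equation}
has a unique weak solution $u\in\mathcal H^s_0(\Omega)$, which we call the
\emph{solution with source $g$}. By \cite{RS}, $u$ belongs to $C^s(\R^N)$ and the
quotient $\psi_u:=u/\dO^s$ extends continuously to $\overline\Omega$. The Green
function with pole $x\in\Omega$ is
\[
G_s(x,\cdot):=F_s(x,\cdot)-H_\Omega(x,\cdot).
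\]
Here $F_s(x,\cdot)$ is the fundamental solution, and $H_\Omega(x,\cdot)$ is the
unique continuous function on $\R^N$ which is $s$-harmonic in $\Omega$ and equals
$F_s(x,\cdot)$ in $\Omega^c$.

For the Laplacian and smooth data, Green's formula applied to $\partial_iu$ gives
\[
\partial_iu(x)=-\int_\Omega\frac{\partial G_1}{\partial y_i}(x,y)\,g(y)\,dy
-\int_{\partial\Omega}\partial_\nu u\;\partial_\nu G_1(x,\cdot)\,\nu_i\,d\sigma .
\]
Djitte and Sueur \cite[Theorem 1.1]{DS} found the fractional version of this
identity. We prove their theorem in the following form.

\begin{thm}\label{main}
Let $f:\R^N\times\R\to\R$, $(y,q)\mapsto f(y,q)$, be a locally bounded Borel
function, and let $u\in\mathcal H^s_0(\Omega)$ be a bounded weak solution of
$\Ds u=f(y,u)$ in $\Omega$. Let $x\in\Omega$ and $i\in\{1,\dots,N\}$.

If $2s>1$, then $\partial_iu(x)$ exists and
\begin{equation}\label{rep1}
\partial_iu(x)=-\int_\Omega\frac{\partial G_s}{\partial y_i}(x,y)\,f(y,u(y))\,dy
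-\Gamma^2(1+s)\int_{\partial\Omega}\frac{u}{\dO^s}\,
\frac{G_s(x,\cdot)}{\dO^s}\,\nu_i\,d\sigma .
\end{equation}

If $f$ is of class $C^1$, then for every $s\in(0,1)$,
\begin{equation}\label{rep2}
\begin{split}
\partial_iu(x)={}&\int_\Omega G_s(x,y)\Big[\frac{\partial f}{\partial y_i}(y,u(y))
+\frac{\partial f}{\partial q}(y,u(y))\,\partial_iu(y)\Big]dy\\
&-\Gamma^2(1+s)\int_{\partial\Omega}\frac{u}{\dO^s}\,
\frac{G_s(x,\cdot)}{\dO^s}\,\nu_i\,d\sigma .
\end{split}
\end{equation}
In particular, if $f$ is constant, then for every $s\in(0,1)$,
\begin{equation}\label{rep3}
\partial_iu(x)=-\Gamma^2(1+s)\int_{\partial\Omega}\frac{u}{\dO^s}\,
\frac{G_s(x,\cdot)}{\dO^s}\,\nu_i\,d\sigma .
\end{equation}
\end{thm}

\begin{remark}
We make two comments on the statement.
\begin{itemize}
\item It contains \cite[Theorem 1.1]{DS}. There one assumes $N\geq2s$,
\eqref{rep1} is stated for $f\in C^\alpha_{loc}$, and \eqref{rep2} is stated for
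$f\in C^{1,\alpha}_{loc}$ and $2s\leq1$.
\item The proof shows that $G_s(x,\cdot)/\dO^s$ has a continuous trace on
$\partial\Omega$ and that all the integrals converge absolutely.
\end{itemize}
\end{remark}

Both \eqref{rep1} and \eqref{rep2} follow from one expansion, which holds for
every $s$ and requires no smoothness of the source.

\begin{prop}\label{expansion}
Let $u$ be the solution with source $g\in L^\infty(\Omega)$, and extend $g$ by
zero. Let $x\in\Omega$ and let $e$ be a unit vector. Then, as $t\to0$,
\begin{equation}\label{exp}
u(x+te)=\int_\Omega G_s(x,y)\,g(y+te)\,dy
-t\,\Gamma^2(1+s)\int_{\partial\Omega}\frac{u}{\dO^s}\,
\frac{G_s(x,\cdot)}{\dO^s}\,e\cdot\nu\,d\sigma+o(t),
\end{equation}
and the remainder vanishes at $t=0$.
\end{prop}

The proof in \cite{DS} starts from the integration by parts formula of Ros-Oton
and Serra \cite[Theorem 1.9]{RSP},
\begin{equation}\label{ibp}
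\int_\Omega\partial_iv\,\Ds w\,dy+\int_\Omega\partial_iw\,\Ds v\,dy
=-\Gamma^2(1+s)\int_{\partial\Omega}\psi_v\psi_w\,\nu_i\,d\sigma .
\end{equation}
It cuts the Green function off near $\partial\Omega$ and near the pole, expands
by the fractional product rule, and removes the two cut-offs in turn. The limit
at the boundary is imported from Djitte, Fall and Weth \cite{DFW,DFW2}, and rests
on a gradient estimate for $u/\dO^s$. The limit at the pole requires the study of
a singular double integral. Formula \eqref{ibp} is itself a substantial result.
In \cite{RSP} it is obtained from an expansion of $(-\Delta)^{s/2}v$ on both sides
of $\partial\Omega$, first in star-shaped domains. In smooth domains it also
follows from the pseudodifferential factorization of Grubb \cite{Grubb}.

We use none of these results. Since $\Ds$ is symmetric and commutes with
translations, the pairing of $v(\cdot+te)$ with $\Ds w$ over $\R^N$ equals that
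of $w(\cdot-te)$ with $\Ds v$. The translates protrude from $\Omega$ in a layer
of width at most $t$. In this layer they have size $t^s$, while $\Ds v$ and
$\Ds w$ have size $\dO^{-s}$. The layer therefore contributes a term of order
$t$, and this term is the boundary integral.

Several ingredients are known. Comparing a solution with a deformed copy of
itself is the starting point of \cite{RSP}, and of the work of Ortega
\cite{Ortega} on the fractional $p$-Laplacian. In both, the deformed support is
kept inside the domain. The restriction of $\Ds w$ to $\Omega^c$ is the nonlocal
normal derivative of \cite{DRV}. Splitting the Green function with a fixed
cut-off is standard, see for instance \cite{Abatangelo}. The closest work is that
of H.~Chen and R.~Chen \cite{CC} on Pohozaev identities for the
fractional-logarithmic Laplacian. For that operator they prove the analogues of
\eqref{L1} and \eqref{ext} below, that is, the absence of a distribution carried
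by $\partial\Omega$ and the exterior asymptotics, with the same computation of
the constant. They then obtain the boundary term from the rescaled gradient of
the mollified solution and a Beta integral. For $\Ds$ in a ball, the absence of a
boundary distribution also appears in \cite[Lemma 6.5]{MEMS}. We claim no novelty
for these two facts, and we include their short proofs. The point of this note is
to combine them with a protruding translate. No gradient then enters the boundary
computation, and the Green function is not differentiated until the last step.

\subsection{Organization of the rest of the paper}

Section \ref{sec-proof} contains the proofs of Proposition \ref{expansion} and
Theorem \ref{main}. The appendix lists the facts (A1)--(A4) that we quote. They
concern the basic regularity of solutions, the fundamental solution and normal
coordinates.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

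In Section \ref{sec-scheme} we deduce Proposition \ref{expansion} and Theorem
\ref{main} from two lemmas, which are proved in Sections \ref{sec-rec} and
\ref{sec-layer}. Constants $C$ may depend on $N$, $s$, $\Omega$, the pole $x$ and
the functions considered. We fix an even function $\rho\in C_c^\infty(B_1)$ with
integral $1$, and set $\rho_\eps:=\eps^{-N}\rho(\cdot/\eps)$.

\subsection{Scheme of the proof}\label{sec-scheme}

For a solution $w$ with bounded source, set
\[
P_w(z):=c_{N,s}\int_\Omega\frac{w(y)}{|y-z|^{N+2s}}\,dy=-\Ds w(z),
\qquad z\notin\overline\Omega .
\]
This function is integrable. Indeed $|w|\leq C\dO^s$ by (A1), so that
\[
\int_{\Omega^c}|P_w|\,dz\leq C\int_\Omega|w|\,\dO^{-2s}\,dy
\leq C\int_\Omega\dO^{-s}\,dy<\infty .
\]
In the next two lemmas, $v$ and $w$ are the solutions with bounded sources $g$
and $b$, respectively.

\begin{Lemma}\label{rec}
For every $h\in\R^N$,
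\[
\int_\Omega v(y+h)\,b(y)\,dy-\int_\Omega w(y-h)\,g(y)\,dy
=\int_{\Omega^c}v(z+h)\,P_w(z)\,dz-\int_{\Omega^c}w(z-h)\,P_v(z)\,dz .
\]
\end{Lemma}

\begin{Lemma}\label{layer}
For every unit vector $e$,
\[
\lim_{t\to0^+}\frac1t\int_{\Omega^c}v(z+te)\,P_w(z)\,dz
=\Gamma^2(1+s)\int_{\partial\Omega}\psi_v\psi_w\,(e\cdot\nu)_-\,d\sigma .
\]
\end{Lemma}

Take $h=te$ in Lemma \ref{rec}, and apply Lemma \ref{layer} to $(v,w,e)$ and to
$(w,v,-e)$. Since $(e\cdot\nu)_--(e\cdot\nu)_+=-e\cdot\nu$, we get
\begin{equation}\label{pair}
\int_\Omega v(y+te)\,b(y)\,dy=\int_\Omega w(y-te)\,g(y)\,dy
-t\,\Gamma^2(1+s)\int_{\partial\Omega}\psi_v\psi_w\,e\cdot\nu\,d\sigma+o(t)
\end{equation}
as $t\to0^+$. Replacing $e$ by $-e$ gives the same for $t\to0^-$. At $t=0$ the
remainder vanishes, by Lemma \ref{rec}.

\begin{proof}[Proof of Proposition \ref{expansion}]
Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $x$, and set
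\[
\Phi:=\chi F_s(x,\cdot),\qquad b:=\Ds\big[(1-\chi)F_s(x,\cdot)\big].
\]
By (A3), $\Phi$ is integrable, $b$ is smooth on $\R^N$, and
$\Ds\Phi=\delta_x-b$ in $\mathcal D'(\R^N)$. Let $w$ be the solution with source
$b|_\Omega$. The function $(1-\chi)F_s(x,\cdot)-w$ is continuous, $s$-harmonic in
$\Omega$ and equal to $F_s(x,\cdot)$ in $\Omega^c$. It is therefore
$H_\Omega(x,\cdot)$, which means that
\begin{equation}\label{split}
G_s(x,\cdot)=\Phi+w .
\end{equation}
In particular $G_s(x,\cdot)/\dO^s=\psi_w$ on $\partial\Omega$.

For small $|h|$ and $\eps$, the function $(\rho_\eps*\Phi)(\cdot-h)$ belongs to
$C_c^\infty(\Omega)$, and its fractional Laplacian is
$\rho_\eps(\cdot-x-h)-(\rho_\eps*b)(\cdot-h)$. We test \eqref{Dir} with it and let
$\eps\to0$. As $u$ is continuous with compact support and $g$ is bounded, this
yields
\begin{equation}\label{local}
u(x+h)=\int_\Omega\Phi(y-h)\,g(y)\,dy+\int_{\R^N}u(y+h)\,b(y)\,dy .
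\end{equation}
In the last integral, $\Omega^c$ contributes $O(|h|^{1+s})$. Indeed, on $\Omega^c$
the function $u(\cdot+h)$ is $O(|h|^s)$, and it vanishes outside the set
$\{\dO\leq|h|\}$, whose measure is $O(|h|)$. For $h=te$, the contribution of
$\Omega$ is given by \eqref{pair} with $v=u$. In view of \eqref{split}, we find
\[
u(x+te)=\int_\Omega G_s(x,y-te)\,g(y)\,dy
-t\,\Gamma^2(1+s)\int_{\partial\Omega}\psi_u\psi_w\,e\cdot\nu\,d\sigma+o(t),
\]
with no remainder at $t=0$. A translation of $y$ turns this into \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g:=f(\cdot,u)$ in $\Omega$ and $g:=0$ in $\Omega^c$. This function is
bounded. By \eqref{exp} with $e=e_i$, it only remains to find the limit as $t\to0$
of
\begin{equation}\label{Q}
Q(t):=\int_\Omega\frac{G_s(x,y-te_i)-G_s(x,y)}{t}\,g(y)\,dy
=\int_\Omega G_s(x,y)\,\frac{g(y+te_i)-g(y)}{t}\,dy .
\end{equation}

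\smallskip\noindent\underline{Case 1}: $2s>1$. We use the first expression and
\eqref{split}. Since $\Phi\in W^{1,1}(\R^N)$ by (A3), its difference quotients
converge in $L^1$. By (A2), those of $w$ converge pointwise in $\Omega$ and are
bounded by $C\dO^{s-1}\in L^1(\Omega)$. Hence
$Q(t)\to-\int_\Omega\partial_{y_i}G_s(x,y)\,g(y)\,dy$, which proves \eqref{rep1}.

\smallskip\noindent\underline{Case 2}: $f\in C^1$. We use the second expression.
By (A2), $g\in C^1(\Omega)$ and
\[
|g(y+h)-g(y)|\leq C\,|h|/\dO(y)\qquad\text{for all }y\in\Omega,\ h\in\R^N .
\]
This follows from \eqref{lip} when $|h|\leq\dO(y)/2$, and from the boundedness of
$g$ otherwise. Moreover $G_s(x,\cdot)/\dO\in L^1(\Omega)$, by \eqref{split} and
$|w|\leq C\dO^s$. By dominated convergence,
$Q(t)\to\int_\Omega G_s(x,y)\,\partial_ig(y)\,dy$. This proves \eqref{rep2}, and
\eqref{rep3} is a special case.
\end{proof}

\begin{remark}
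If $g$ and $b$ are Lipschitz, then \eqref{lip} allows us to differentiate
\eqref{pair} at $t=0$. The result is \eqref{ibp}, which is thus a by-product of
the two lemmas.
\end{remark}

\subsection{Proof of Lemma \ref{rec}}\label{sec-rec}

Let $\Lambda_w\in L^1(\R^N)$ be equal to $b$ in $\Omega$ and to $-P_w$ outside
$\overline\Omega$, and define $\Lambda_v$ likewise. The kernel
$k_\eps:=\Ds\rho_\eps$ is even. By scaling,
$|k_\eps(z)|\leq C(\eps+|z|)^{-N-2s}$. We claim that
\begin{equation}\label{L1}
k_\eps*w\longrightarrow\Lambda_w\quad\text{in }L^1(\R^N)\quad\text{as }\eps\to0 .
\end{equation}
If $\dO(y)>\eps$, then $\rho_\eps(y-\cdot)$ is supported either in $\Omega$ or
outside $\overline\Omega$. Hence $(k_\eps*w)(y)=(\rho_\eps*\Lambda_w)(y)$, by the
equation in the first case and by Fubini's theorem in the second. If
$\dO(y)\leq\eps$, then $|w(y-z)|\leq C(\eps+|z|)^s$ for all $z$, so that
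\[
|(k_\eps*w)(y)|\leq C\int_{\R^N}(\eps+|z|)^{-N-s}\,dz\leq C\eps^{-s} .
\]
The set $\{\dO\leq\eps\}$ has measure $O(\eps)$. Thus $k_\eps*w$ differs from
$\mathbf 1_{\{\dO>\eps\}}\,(\rho_\eps*\Lambda_w)$ by $O(\eps^{1-s})$ in $L^1$, and
\eqref{L1} follows. The same holds for $v$.

Since $k_\eps$ is even, Fubini's theorem gives
\[
\int_{\R^N}v(y+h)\,(k_\eps*w)(y)\,dy=\int_{\R^N}w(y-h)\,(k_\eps*v)(y)\,dy .
\]
As $v$ and $w$ are bounded, we may let $\eps\to0$. We obtain
$\int_{\R^N}v(\cdot+h)\,\Lambda_w=\int_{\R^N}w(\cdot-h)\,\Lambda_v$, which is the
statement of the lemma.\qed

\subsection{Proof of Lemma \ref{layer}}\label{sec-layer}

Let $\theta\in\partial\Omega$, $\nu=\nu(\theta)$ and $\xi\in\R^N$. As $t\to0^+$ we
have $\dist(\theta+t\xi,\Omega^c)=t(\xi\cdot\nu)_-+o(t)$. By (A1), the rescaled
function $w_{\theta,t}(\xi):=t^{-s}w(\theta+t\xi)$ therefore satisfies
\begin{equation}\label{blow}
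|w_{\theta,t}(\xi)|\leq C|\xi|^s,\qquad
\lim_{t\to0^+}w_{\theta,t}(\xi)=\psi_w(\theta)\,(\xi\cdot\nu)_-^s ,
\end{equation}
with $C$ independent of $\theta$ and $t$. The same is true of $v_{\theta,t}$. We
use \eqref{blow} twice.

First, let $0<a<r_0$, with $r_0$ as in (A4). The change of variables
$y=\theta+a\xi$ gives
\[
a^sP_w(\theta+a\nu)=c_{N,s}\int_{|\xi-\nu|\geq1}
\frac{w_{\theta,a}(\xi)}{|\xi-\nu|^{N+2s}}\,d\xi ,
\]
because the ball $B_a(\theta+a\nu)$ does not meet $\Omega$. By \eqref{blow} and
dominated convergence,
\begin{equation}\label{ext}
|a^sP_w(\theta+a\nu)|\leq C,\qquad
\lim_{a\to0^+}a^sP_w(\theta+a\nu)=\kappa\,\psi_w(\theta),
\end{equation}
where
\[
\kappa:=c_{N,s}\int_{\R^N}\frac{(\xi\cdot\nu)_-^s}{|\xi-\nu|^{N+2s}}\,d\xi
=c_{1,s}\int_0^\infty\frac{\tau^s\,d\tau}{(1+\tau)^{1+2s}}
=c_{1,s}\,\frac{\Gamma(1+s)\Gamma(s)}{\Gamma(1+2s)}
=\frac{\Gamma(1+s)}{\Gamma(1-s)} .
\]
Here we integrated first in the directions orthogonal to $\nu$, which replaces
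$c_{N,s}$ by $c_{1,s}$. We also used that
$c_{1,s}=\Gamma(1+2s)/(\Gamma(s)\Gamma(1-s))$, by the duplication formula.

Next, let $0<t<r_0$. If $z\in\Omega^c$ and $v(z+te)\neq0$, then $\dO(z)<t$. We may
thus write $z=\theta+tr\nu(\theta)$ with $r\in(0,1)$, and (A4) gives
\[
\frac1t\int_{\Omega^c}v(z+te)\,P_w(z)\,dz
=\int_{\partial\Omega}\int_0^1 v_{\theta,t}(r\nu+e)\,
\big[(tr)^sP_w(\theta+tr\nu)\big]\,J(\theta,tr)\,\frac{dr}{r^s}\,d\sigma(\theta).
\]
By \eqref{blow} and \eqref{ext}, the integrand is bounded by $Cr^{-s}$. With
$m:=(e\cdot\nu)_-\in[0,1]$, it converges to
$\kappa\,\psi_v(\theta)\psi_w(\theta)\,(m-r)_+^s\,r^{-s}$. The lemma now follows
by dominated convergence, since
\[
\kappa\int_0^m(m-r)^s\,r^{-s}\,dr=\kappa\,\Gamma(1+s)\Gamma(1-s)\,m
=\Gamma^2(1+s)\,m .
\]
This completes the proof of Lemma \ref{layer}, and with it that of Theorem
\ref{main}.\qed

\section{Appendix}

These are the facts that we have quoted.

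\begin{itemize}
\item[(A1)] \cite[Proposition 1.1 and Theorem 1.2]{RS}. If $w$ is a solution with
bounded source, then $w\in C^s(\R^N)$ and $w/\dO^s$ extends continuously to
$\overline\Omega$.

\item[(A2)] \cite[Corollary 1.6(a)]{RS}. If $f$ is locally Lipschitz on
$\overline\Omega\times\R$ and $w\in\mathcal H^s_0(\Omega)$ is a bounded weak
solution of $\Ds w=f(y,w)$ in $\Omega$, then $w\in C^1(\Omega)$ and
$|\nabla w|\leq C\dO^{s-1}$. Consequently
\begin{equation}\label{lip}
|w(y+h)-w(y)|\leq C\,|h|\,\dO(y)^{s-1}\qquad\text{for all }y\in\Omega,\ h\in\R^N,
\end{equation}
by the mean value theorem if $|h|\leq\dO(y)/2$, and by $w\in C^s(\R^N)$
otherwise.

\item[(A3)] The fundamental solution $F_s(x,y)$ is a constant multiple of
$|x-y|^{2s-N}$ if $N\neq2s$, and equals $-\frac1\pi\log|x-y|$ if $N=2s=1$. It
satisfies $\Ds F_s(x,\cdot)=\delta_x$ in $\mathcal D'(\R^N)$, see \cite{Bucur}.
From these expressions, $F_s(x,\cdot)$ is integrable against
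$(1+|y|)^{-N-2s}dy$, and each of its derivatives of positive order is bounded
outside any neighbourhood of $x$. If $2s>1$, it belongs to
$W^{1,1}_{loc}(\R^N)$.

\item[(A4)] Since $\Omega$ is $C^{1,1}$, there is $r_0>0$ such that
$(\theta,a)\mapsto\theta+a\nu(\theta)$ is bi-Lipschitz from
$\partial\Omega\times(-r_0,r_0)$ onto $\{\dO<r_0\}$. The point
$\theta+a\nu(\theta)$ is at distance $|a|$ from $\partial\Omega$, and lies outside
$\overline\Omega$ exactly when $a>0$. The Jacobian with respect to $d\sigma\,da$
is $J(\theta,a)=1+O(|a|)$, uniformly for almost every $\theta$. (For $N=1$,
$d\sigma$ is the counting measure.) In particular $|\{\dO\leq\eps\}|\leq C\eps$
for small $\eps$, and $\dO^{-\beta}\in L^1(\Omega)$ for $\beta<1$.
\end{itemize}

In \cite{RS}, (A1) and (A2) are stated for domains. If $\Omega$ is disconnected,
one applies them in each of its finitely many components $\Omega'$. These have
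disjoint closures, so replacing $w$ by $w\mathbf 1_{\Omega'}$ only adds to the
right-hand side in $\Omega'$ a function which is smooth near
$\overline{\Omega'}$.

\end{document}
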